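\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}

\begin{document}

\begin{center}
{\bf A COMPLETE CRITERION FOR ABSOLUTELY CONTINUOUS LINEARIZATION OF
$P$-HOMEOMORPHISMS WITH SEVERAL BREAKS}\footnote{MSC: 37E10, 37C15, 37C40, 37A20.

Keywords and phrases: circle homeomorphism, break point, invariant measure, conjugacy, cohomological equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f$ be a circle homeomorphism with finitely many breaks and irrational rotation number. We give a necessary and sufficient condition for its invariant measure to be absolutely continuous: the total jump is $1$, and two explicit series converge. The series are built from the rotation number and the sizes and positions of the breaks. The criterion applies to piecewise linear maps with any irrational rotation number, and to piecewise $C^{2+\alpha}$ maps with almost any rotation number. The number and positions of the breaks are unrestricted. It comes from a description of all measurable coboundaries of bounded variation over an irrational rotation. For the conjugacy between two maps with breaks we obtain a test along a single orbit. We also show, for every irrational rotation number, that unmatched jumps force a singular conjugacy for almost all positions of the breaks, even when the total jumps agree.
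\end{abstract}

\section{Introduction}

Consider an orientation preserving homeomorphism $f$ of $S^1=\mathbb R/\Z$ with irrational rotation number $\rho$. It is a \textbf{$P$-homeomorphism} if it is $C^1$ outside finitely many break points $b_1,\dots,b_d$, its one-sided derivatives are positive, and $\log Df$ has bounded variation. The numbers
$$\sigma_i=\sigma_f(b_i)=\frac{Df(b_i-0)}{Df(b_i+0)},\qquad \sigma_f=\sigma_1\cdots\sigma_d$$
are its \textbf{jump ratios} and its \textbf{total jump}. Throughout, $Df$ is the right derivative, and ``piecewise'' refers to the closed arcs between consecutive breaks.

By Denjoy's theorem there is a homeomorphism $\varphi_f$ with $\varphi_f\circ f=R\circ\varphi_f$, where $R(\theta)=\theta+\rho$. It carries the invariant probability measure $\mu_f$ of $f$ to Lebesgue measure $\ell$. We call $\beta_i=\varphi_f(b_i)$ the \textbf{positions} of the breaks.

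The measure $\mu_f$ is either equivalent to $\ell$ or singular. In the same way, a conjugacy between two $P$-homeomorphisms is either absolutely continuous or a singular function. The basic metric problem for these maps is to decide which alternative holds. Dzhalilov and Khanin \cite{DK} proved singularity of $\mu_f$ for one break. Their result was extended as follows.

\begin{theorem}[\cite{DMS12}, \cite{AM14}]\label{old1}
If $f$ is piecewise $C^{2+\alpha}$ and $\sigma_f\ne1$, then $\mu_f$ is singular.
\end{theorem}

\begin{theorem}[Dzhalilov, Mayer and Safarov \cite{DMS14}; Adouani \cite{A}]\label{old2}
A conjugacy between piecewise $C^{2+\alpha}$ $P$-homeomorphisms with irrational rotation number and different total jumps is singular.
\end{theorem}

Theorem \ref{old1} says nothing about piecewise linear (PL) maps, whose total jump is always $1$. Herman \cite{H79} showed that a PL map with two breaks has singular invariant measure unless the breaks lie on one orbit. Further singularity results, for $\rho$ of bounded type, are in \cite{L}, \cite{DL}. It was long expected that $\mu_f$ is singular unless the jumps cancel along every orbit. Teplinsky \cite{T} refuted this by a PL map with four breaks on distinct orbits and rapidly growing partial quotients. Thus the answer depends on the positions of the breaks in a finer way, and to our knowledge no necessary and sufficient condition has been found. The rigidity theorems of \cite{CS}, \cite{BT}, \cite{GGY} treat the complementary situation, in which the breaks of two maps correspond.

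In this paper we find such a condition. Let $\rho=[a_1,a_2,\dots]$ have convergents $p_n/q_n$, and put $\delta_n=q_n\rho-p_n$. Write $e(x)=e^{2\pi ix}$, and let $\|x\|$ and $\{x\}$ be the distance from $x$ to $\Z$ and the fractional part of $x$. The \textbf{resonant} integers are the elements of
$$\Res=\bigcup_{n\ge1}\Res_n,\qquad \Res_n=\{mq_n:\ 1\le|m|\le a_{n+1}\}.$$
With $B(x)=x^2-x+\frac16$, put
$$\Lambda(k)=\sum_{i=1}^d e(-k\beta_i)\log\sigma_i,\qquad
V_n(x)=\frac1{2q_n\delta_n}\sum_{i=1}^d B(\{x-q_n\beta_i\})\log\sigma_i .$$
When $\sigma_f=1$ the functions $V_n$ are piecewise linear. Our main result is the following.

\begin{theorem}\label{main}
Let $f$ be a $P$-homeomorphism with irrational rotation number $\rho$. Assume that either
\begin{enumerate}
\item[(1)] $f$ is piecewise linear, or
\item[(2)] $f$ is piecewise $C^{2+\alpha}$, $\alpha>0$, and $\log a_n=o(\sqrt n)$.
\end{enumerate}
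Then $\mu_f$ is absolutely continuous if and only if $\sigma_f=1$ and
\begin{equation}\label{I}
\sum_{k\ge1,\ k\notin\Res}\frac{|\Lambda(k)|^2}{k^2\|k\rho\|^2}<\infty,
\end{equation}
\begin{equation}\label{II}
\sum_{n\ge1}\left(\frac{\int_0^1e^{V_n}dx}{\big(\int_0^1e^{V_n/2}dx\big)^2}-1\right)<\infty .
\end{equation}
If $\rho$ is of bounded type, \eqref{I} and \eqref{II} may be replaced by the convergence of the series \eqref{I} taken over all $k\geq1$.
\end{theorem}

Almost every $\rho$ satisfies the condition in (2). Some condition on $\rho$ is needed there, since analytic diffeomorphisms can have singular invariant measures \cite{Ar}. We do not claim that ours is optimal.

Condition \eqref{II} is not homogeneous in the numbers $\log\sigma_i$. With the positions fixed, $\mu_f$ can change from absolutely continuous to singular as the breaks grow (Example \ref{ex2}). For bounded type, the series is a several-break version of the one studied by Petersen \cite{P}. It is stated in \cite{AM14}, \cite{AM15} that for bounded type absolute continuity forces cancellation along orbits. Example \ref{ex1} shows that this statement cannot hold in general.

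Theorem \ref{main} is deduced from a result on the cohomological equation
\begin{equation}\label{coh}
u\circ R-u=\psi\qquad \ell\text{-almost everywhere}.
\end{equation}
Let $\psi$ be a real function of bounded variation with $\int\psi\,d\ell=0$. Let $W_n$ be the primitive with zero mean of the function
$$\theta\mapsto \frac1{\delta_n}\sum_{j=0}^{q_n-1}\psi(\theta+j/q_n).$$
Consider the conditions
\begin{gather*}
\sum_{k\ne0,\ k\notin\Res}\frac{|\hat\psi(k)|^2}{\|k\rho\|^2}<\infty,\tag{A}\\
\sum_n\iint\min\big(1,|W_n(\theta)-W_n(\theta')|^2\big)\,d\theta\,d\theta'<\infty,\tag{B$_0$}\\
\sum_n\left(\frac{\int e^{W_n}d\ell}{\big(\int e^{W_n/2}d\ell\big)^2}-1\right)<\infty.\tag{B}
\end{gather*}

\begin{theorem}\label{BV}
Let $\rho$ be any irrational number.
\begin{enumerate}
\item[(a)] Equation \eqref{coh} has a measurable solution if and only if {\rm(A)} and {\rm(B$_0$)} hold.
\item[(b)] It has a solution with $e^u\in L^1(\ell)$ if and only if {\rm(A)} and {\rm(B)} hold.
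\item[(c)] If $\rho$ is of bounded type, every measurable solution satisfies $e^{p|u|}\in L^1(\ell)$ for all $p$.
\end{enumerate}
\end{theorem}

Applied to $\psi=\log Df\circ\varphi_f^{-1}$, part (b) characterizes absolute continuity of $\mu_f$ for every $P$-homeomorphism. The closest earlier result is due to Guenais and Parreau \cite{GP}. They characterize, by Ostrowski expansions, the step functions that are multiplicative coboundaries, provided that no proper nonempty subset of the jumps has an integer sum. That hypothesis excludes Teplinsky's example, and the integrability of $e^u$ is a separate question. Herman \cite{H04} proved that for lacunary Fourier series measurable solutions are square integrable.

We turn to a conjugacy $h\circ f=g\circ h$, and normalize $\varphi_g$ by $\varphi_g\circ h=\varphi_f$. The \textbf{defect} of $h$ on an orbit $O$ of $f$ is
$$\sum_{x\in O}\big(\log\sigma_g(h(x))-\log\sigma_f(x)\big).$$

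\begin{theorem}\label{pairs}
Let $h$ conjugate two $P$-homeomorphisms $f$ and $g$ with irrational rotation number $\rho$.
\begin{enumerate}
\item[(a)] Fix any $x\in S^1$ and put $X_j=Df^j(x)$, $X_j'=Dg^j(h(x))$. Then $h$ is absolutely continuous if and only if
\begin{equation}\label{test}
\inf_n\ \frac{\big(\sum_{j<q_n}\sqrt{X_jX'_j}\big)^2}{\sum_{j<q_n}X_j\ \sum_{j<q_n}X'_j}>0 .
\end{equation}
If both maps are as in Theorem \ref{main} and have total jump $1$, one may instead take $X_j=\prod_i\sigma_i^{\sum_{l<j}\{l\rho-\beta_i\}}$, and define $X_j'$ in the same way from the breaks of $g$.

\item[(b)] Let $Df$ and $Dg$ be piecewise absolutely continuous. Let $s_1,\dots,s_J$, $J\ge1$, be the nonzero defects of $h$, and choose points $\gamma_1,\dots,\gamma_J$ in the $\varphi_f$-images of the corresponding orbits. If $h$ is absolutely continuous, then $\sum s_i=0$ and
\begin{equation}\label{nec}
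\operatorname{dist}\Big(\sum_is_i\{q_n(\gamma_1-\gamma_i)\},\ \Big\{\sum_in_is_i:\ n_i\in\Z,\ |n_i|\le4\Big\}\Big)\to0 .
\end{equation}
For given $\rho$ and $s_1,\dots,s_J$, these conditions fail for almost every $(\gamma_1,\dots,\gamma_J)$.

\item[(c)] Let $\rho$ be of bounded type. Then $h$ is absolutely continuous if and only if $\log Dg\circ h-\log Df$ is a measurable coboundary for $f$ with respect to $\ell$. In this case $Dh$ and $1/Dh$ belong to $L^p$ for all $p<\infty$.
\end{enumerate}
\end{theorem}

Part (b) contains Theorems \ref{old1} and \ref{old2} and extends the latter to equal total jumps. When $\sigma_f=\sigma_g\neq1$, the test \eqref{test} involves the derivatives along an orbit, and we do not reduce it to the break data.

The proofs use no cross-ratios. We truncate the formal Fourier solution of \eqref{coh} at frequency about $q_n$, and show that consecutive truncations differ by $W_n$ up to a bounded error. After the large values of $W_n$ are removed, what remains is within a bounded distance of a martingale with bounded increments. Several ingredients are classical. Martingales were used for circle maps by Katznelson and Ornstein \cite{KO}. Separating the multiples of $q_n$ is standard for smooth cocycles, see \cite{FW}. Condition (B) is modelled on Kakutani's criterion \cite{Ka}, and Lemma \ref{JN} uses the John--Nirenberg iteration.

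\section{Preliminaries and Notations}

Put $S_j\psi=\sum_{i=0}^{j-1}\psi\circ R^i$. Integrals without an indicated measure are taken over $S^1$ with respect to $\ell$. We recall that
$$\frac1{2q_{n+1}}<|\delta_n|<\frac1{q_{n+1}},\qquad q_{n+2}\ge2q_n,\qquad \|j\rho\|>\frac1{2q_n}\quad(0<|j|<q_n).$$
Moreover, $j\rho$ differs from $jp_n/q_n$ by $j|\delta_n|/q_n$. Hence $q_n$ consecutive points of an orbit of $R$ come within $3/(2q_n)$ of every point, and an arc of length $t$ contains at most $1+2tq_n$ of them.

Fix a right-continuous function $\psi$ with $\int\psi=0$ and $\Var\psi\le V$. The Denjoy--Koksma inequality states that $|S_{q_n}\psi|\le V$. Unless stated otherwise, the positive constants $C$ and $c$ depend only on $V$, and $X\asymp Y$ means $cY\le X\le CY$.

Let $n_0$ be the first index with $q_{n_0}\ge100$. From now on $n\ge n_0$. The \textbf{cells of level $n$} are the half-open dyadic arcs whose length lies in $[4/q_n,8/q_n)$. They generate an increasing sequence of $\sigma$-algebras $\F_n$.

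The function $W_n$ has period $1/q_n$. Since $|\sum_j\psi(\theta+j/q_n)|\le V$ and $|\hat\psi(k)|\le V/|k|$, we have
\begin{equation}\label{W}
|W_n'|\le2Vq_{n+1},\qquad \hat W_n(mq_n)=\frac{\hat\psi(mq_n)}{2\pi im\delta_n},\qquad |\hat W_n(mq_n)|\le\frac{Cq_{n+1}}{q_nm^2}.
\end{equation}
Put $\xi(k)=\hat\psi(k)/(e(k\rho)-1)$ for $k\ne0$. If $k=mq_n$ and $|m\delta_n|\le1/2$, the expansion of $1/(e^z-1)$ at $0$ gives
\begin{equation}\label{xi}
\xi(k)=\hat W_n(k)-\tfrac12\hat\psi(k)+O\big(|m\delta_n|\,|\hat\psi(k)|\big).
\end{equation}

Fix an even $C^\infty$ function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac1{100},\frac1{100}]$ and vanishes outside $[-\frac1{50},\frac1{50}]$. Define
$$u_n(\theta)=\sum_{k\ne0}\chi(k/q_n)\,\xi(k)\,e(k\theta),\qquad \psi_n=u_n\circ R-u_n .$$

\begin{lemma}\label{reg}
The following bounds hold everywhere on $S^1$:
\begin{enumerate}
\item[(a)] $|S_j\psi-(u_n\circ R^j-u_n)|\le C$ for $0\le j\le q_n$;
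\item[(b)] $|u_n'|\le Cq_n$;
\item[(c)] the function $r_n=u_{n+1}-u_n-W_n$ satisfies $|r_n|\le C$.
\end{enumerate}
\end{lemma}

\pf{Lemma \ref{reg}} Let $\kappa$ be the Fourier transform of $\chi$. It is a Schwartz function with $\int_{\mathbb R}\kappa=1$, and
$$\psi_n(\theta)=\int_{\mathbb R}\psi(\theta-t/q_n)\kappa(t)\,dt,\qquad \psi_n'(\theta)=q_n\int_{\mathbb R}\psi(\theta-t/q_n)\kappa'(t)\,dt.$$
Counting orbit points in an arc gives, for $j\le q_n$,
$$|S_j\psi(\theta-t/q_n)-S_j\psi(\theta)|\le V(1+2|t|).$$
Integration against $\kappa$ proves (a). Integration against $\kappa'$, which has integral zero, gives
$$|u_n'\circ R^j-u_n'|=|S_j\psi_n'|\le Cq_n.$$
Take a zero $\theta$ of $u_n'$, and choose $j<q_n$ such that $R^j\theta$ is within $3/(2q_n)$ of a maximum point of $|u_n'|$. The degree of $u_n$ is at most $q_n/50$. Bernstein's inequality therefore gives $\|u_n'\|_\infty\le Cq_n+\frac{3\pi}{50}\|u_n'\|_\infty$, which proves (b).

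Put $\Delta=u_{n+1}-u_n$. By (a) at the levels $n$ and $n+1$, we have $|\Delta\circ R^j-\Delta|\le C$ for $j<q_n$. Each multiple of $1/q_n$ is within $1/q_{n+1}$ of such a $j\rho$, and $|\Delta'|\le Cq_{n+1}$. Hence $|\Delta-E\Delta|\le C$, where $E$ is the average over the translations by multiples of $1/q_n$. As $Eu_n=0$, formula \eqref{xi} gives
\begin{align*}
E\Delta-W_n={}&\sum_{m\ne0}\big(\chi(mq_n/q_{n+1})-1\big)\hat W_n(mq_n)e(mq_n\theta)-\tfrac12E\psi_{n+1}\\
&+O\Big(\sum_{0<|m|\le q_{n+1}/q_n}|m\delta_n|\,|\hat\psi(mq_n)|\Big).
\end{align*}
The first sum involves only $|m|\ge q_{n+1}/(100q_n)$, so it is bounded by \eqref{W}. The other two terms are also bounded. \qed

\medskip
A probability measure $\nu$ is \textbf{$\psi$-conformal} if $\nu(RA)=\int_Ae^\psi d\nu$ for all Borel sets $A$. Such measures were studied for diffeomorphisms in \cite{DY}. Put $Z_n=\sum_{j<q_n}e^{S_j\psi}$.

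\begin{lemma}\label{conf}
There is exactly one $\psi$-conformal measure $\nu$. It is ergodic, has full support and no atoms, and has the following properties.
\begin{enumerate}
\item[(a)] If $I$ is an arc with $4/q_n\le\ell(I)\le12/q_n$ and $\theta\in I$, then
$$\nu(I)\asymp\frac1{Z_n(\theta)}\asymp\frac{e^{u_n(\theta)}}{q_n\int e^{u_n}}\asymp\frac{\int_Ie^{u_n}}{\int e^{u_n}} .$$
\item[(b)] There is $\lambda=\lambda(V)<1$ such that $\sum_{j<q_l}\nu(R^jI)\le C\lambda^{n-l}$ whenever $n_0\le l\le n$ and $\ell(I)\le8/q_n$.
\end{enumerate}
\end{lemma}

\pf{Lemma \ref{conf}} Let $\nu$ be any $\psi$-conformal measure. Each cell of level $n$ contains between $1$ and $17$ of the points $R^j\theta$, $j<q_n$. By Lemma \ref{reg},
$$Z_n(\theta)\asymp e^{-u_n(\theta)}\sum_{j<q_n}e^{u_n(R^j\theta)}\asymp q_ne^{-u_n(\theta)}\int e^{u_n}.$$
For $I$ as in (a), the arcs $R^jI$, $j<q_n$, cover the circle with multiplicity at most $25$. Thus $1\le\int_IZ_n\,d\nu\le25$, and (a) follows.

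A cell of level $l+4$ is at most half as long as the cell of level $l$ that contains it. So it has a neighbour of its own level inside that cell, and by (a) their masses are comparable. By iteration, $\nu(Q')\le C\lambda^{n-l}\nu(Q)$ for cells $Q'\subset Q$ of levels $n$ and $l$. Since
$$\sum_{j<q_l}\nu(R^jQ')=\int_{Q'}Z_l\,d\nu\asymp\frac{\nu(Q')}{\nu(Q)},$$
we get (b). In particular, $\nu$ has full support and no atoms.

By (a), any two $\psi$-conformal measures are equivalent. The normalized restriction of $\nu$ to an invariant set of positive measure is again conformal, so $\nu$ is ergodic. The density of one conformal measure with respect to another is invariant, which gives uniqueness.

Finally, $e^{u_n}\ell/\int e^{u_n}$ is $\psi_n$-conformal and $\Var\psi_n\le CV$. By (b), a weak limit of these measures has no atoms. The functions $\psi_n$ are uniformly bounded, and $\psi_n(\theta_n)\to\psi(\theta)$ whenever $\theta_n$ tends to a continuity point $\theta$ of $\psi$. Hence the limit is $\psi$-conformal. \qed

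\medskip
For a $P$-homeomorphism $f$ put
$$\psi_f=\log Df\circ\varphi_f^{-1},\qquad\nu_f=(\varphi_f)_*\ell.$$
Then $\int\psi_f=0$ (see \cite{H79}) and $\nu_f$ is $\psi_f$-conformal. Two ergodic quasi-invariant measures are either equivalent or mutually singular. Therefore a conjugacy from $f$ to $g$ is absolutely continuous if $\nu_f\sim\nu_g$, and singular otherwise. Taking $g=R$ and using uniqueness, we see that \emph{$\mu_f$ is absolutely continuous if and only if \eqref{coh} with $\psi=\psi_f$ has a solution with $e^u\in L^1(\ell)$.}

Conversely, if $\psi$ is a step function, the distribution function of $\nu$ conjugates $R$ to a PL homeomorphism $f$ with $\psi_f=\psi$. So all break data with total jump $1$ are realized by PL maps.

\section{On the truncated martingale}

Fix a number $K\ge1$, which will be chosen in Section 4. In this section the constants may also depend on $K$. Let $\omega_n$ be a median of $W_n$ with respect to $\ell$, and put
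$$T_n=\max\big(-K,\min(K,W_n-\omega_n)\big),\qquad Y_n=W_n-\omega_n-T_n,\qquad \pi_n=\ell\{Y_n\ne0\}.$$
Both $T_n$ and $Y_n$ have period $1/q_n$ and Lipschitz constant at most $Cq_{n+1}$. Consequently
\begin{equation}\label{Y}
|Y_n\circ R^j-Y_n|\le Cq_{n+1}\,\frac{j|\delta_n|}{q_n}\le \frac{Cj}{q_n}\qquad(j\ge0).
\end{equation}
Define
$$z_n=T_n-\int T_n+r_n,\qquad v_N=\sum_{n_0\le n<N}z_n.$$
Since $\int W_n=0$, there are constants $t_N$ such that
\begin{equation}\label{dec}
u_N=u_{n_0}+v_N+\sum_{n_0\le n<N}Y_n+t_N .
\end{equation}
Lemma \ref{reg}(a), applied at the levels $n$ and $N$, together with \eqref{Y} and \eqref{dec}, gives
\begin{equation}\label{shadow}
|(v_N-v_n)\circ R^j-(v_N-v_n)|\le C\qquad(n\le N,\ 0\le j\le q_n).
\end{equation}

The function $z_n$ has zero mean and satisfies
$$|z_n|\le C,\qquad |z_n'|\le Cq_{n+1},\qquad \Big|\int_Iz_n\Big|\le \frac C{q_n}\quad\text{for every arc }I .$$
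The last bound holds for $T_n-\int T_n$ by periodicity. It holds for $r_n$ by Bohr's inequality, because $r_n$ is bounded and has no frequencies with $|k|<q_n/100$. Thus $\sum z_n$ converges to a distribution $v$ with a continuous primitive. Its averages over the cells,
$$M_N=\sum_{n\ge n_0}\mathbb E(z_n\mid\F_N),$$
form a martingale with respect to $\ell$. We have $|\mathbb E(z_n\mid\F_N)|\le Cq_N/q_n$ for $n\ge N$, and $|\mathbb E(z_n\mid\F_N)-z_n|\le Cq_{n+1}/q_N$ for $n<N$. Hence
\begin{equation}\label{M}
|M_N-v_N|\le C,\qquad|M_{N+1}-M_N|\le C .
\end{equation}
This martingale is bounded in $L^2$ if and only if $v\in L^2$, and then $M_N\to v$ almost everywhere.

\begin{lemma}\label{JN}
If $M_N$ converges almost everywhere, then $\sup_N\int e^{p|M_N|}<\infty$ for every $p$.
\end{lemma}

\pf{Lemma \ref{JN}} By \eqref{M} there is a constant $C_1$ such that the sets
$$\Omega_n=\Big\{\sup_{N\ge n}|v_N-v_n|>C_1\Big\}$$
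satisfy $\ell(\Omega_n)\to0$. Let $Q$ be any cell of level $n$. The arcs $R^jQ$, $j<q_n$, have multiplicity at most $17$. So for some $j$ we have $\ell(R^jQ\cap\Omega_n)\le5\ell(\Omega_n)\ell(Q)$. By \eqref{shadow} and \eqref{M}, there is a constant $C_2$ such that on every cell
$$\mathbb P\Big(\sup_{N\ge n}|M_N-M_n|>C_2\ \Big|\ \F_n\Big)\le5\ell(\Omega_n).$$

Given $\varepsilon>0$, choose an integer $\tau_0$ such that the right side is at most $\varepsilon$ for all $n\ge\tau_0$. Let $\tau_{i+1}$ be the first $N>\tau_i$ with $|M_N-M_{\tau_i}|>C_2$. Then $\ell\{\tau_i<\infty\}\le\varepsilon^i$. On $\{\tau_i=\infty\}$ we have $\sup_{N\ge\tau_0}|M_N-M_{\tau_0}|\le C_3i$, where $C_3$ does not depend on $\varepsilon$. It remains to take $\varepsilon<e^{-pC_3}$. \qed

\begin{lemma}\label{Four}
Assume that $\sum\pi_n<\infty$. Then $v\in L^2$ if and only if {\rm(A)} holds and $\sum\|T_n\|_2^2<\infty$.
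\end{lemma}

\pf{Lemma \ref{Four}} For a function $F$ of period $1/q_n$, let $F^{\rm lo}$ be the part of its Fourier series with frequencies in $\Res_n$. Let $F^{\rm hi}$ be the part with frequencies $mq_n$, $|m|>a_{n+1}$. The latter frequencies have modulus at least $q_{n+1}$, so the sets $\Res_n$ are pairwise disjoint.

The derivative of $Y_n$ vanishes almost everywhere on $\{Y_n=0\}$. Hence
$$\sum_k(k/q_{n+1})^2|\hat Y_n(k)|^2\le C\pi_n.$$
For each $k$ we have $\sum_{n:\,q_{n+1}\le|k|}(q_{n+1}/k)^2\le C$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{hi}
\sum_n\|Y_n^{\rm hi}\|_2^2+\Big\|\sum_nY_n^{\rm hi}\Big\|_2^2\le C\sum_n\pi_n<\infty .
\end{equation}

For $|k|\ge q_{n_0}$ we have $\hat v(k)=\xi(k)-\sum_n\hat Y_n(k)$. By \eqref{hi}, $v\in L^2$ if and only if (A) holds and
$$\sum_n\sum_{k\in\Res_n}|\xi(k)-\hat Y_n(k)|^2<\infty.$$
For $k\in\Res_n$, formula \eqref{xi} gives $\xi(k)-\hat Y_n(k)=\hat T_n(k)+O(1/|k|)$. So the last condition is equivalent to $\sum\|T_n^{\rm lo}\|_2^2<\infty$.

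We claim that (A) implies $\sum\|W_n^{\rm hi}\|_2^2<\infty$. Let $k=mq_n$ with $|m|>a_{n+1}$.

If $|m\delta_n|\ge1/2$, then $|\hat W_n(k)|\le|\hat\psi(k)|\le V/(|m|q_n)$. These terms have a finite sum of squares over all $m$ and $n$.

If $|m\delta_n|<1/2$, then $|\hat W_n(k)|\le|\xi(k)|$, and $mp_n$ is the integer nearest to $k\rho$. Thus $k$ determines $p_n/q_n$, and hence $n$. Each $k=m'q_l\in\Res_l$, $l\ge n_0$, also satisfies $|m'\delta_l|<1/2$. So our $k$ is not resonant, and it occurs for only one $n$. This proves the claim.

By the claim and \eqref{hi}, condition (A) implies $\sum\|T_n^{\rm hi}\|_2^2<\infty$. Finally, $0$ is a median of $T_n$, and a mean differs from a median by at most the standard deviation. Hence $\|T_n\|_2^2\le2\|T_n^{\rm lo}\|_2^2+2\|T_n^{\rm hi}\|_2^2$. \qed

\medskip
For $t\geq1$ put
$$y_n(t)=\int_{\{W_n>\omega_n+t\}}e^{W_n-\omega_n}.$$

\begin{lemma}\label{med}
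Condition {\rm(B$_0$)} is equivalent to $\sum\|T_n\|_2^2<\infty$, and it implies $\sum\pi_n<\infty$. For each $t\ge1$, condition {\rm(B)} is equivalent to {\rm(B$_0$)} together with $\sum y_n(t)<\infty$. It is also equivalent to $\sum\int(G_n-1)^2<\infty$, where $G_n=e^{(W_n-\omega_n)/2}$.
\end{lemma}

\pf{Lemma \ref{med}} Since $\omega_n$ is a median, the double integral in (B$_0$) lies between $\frac12$ and $4$ times $\int\min(1,|W_n-\omega_n|^2)$. This integral is comparable to $\|T_n\|_2^2$ and is at least $\pi_n$.

The $n$-th term of (B) is the variance of $G_n$ divided by $(\int G_n)^2$. As $1$ is a median of $G_n$, we have $\int G_n\ge1/2$, and $\int(G_n-1)^2$ lies between the variance and twice the variance. Moreover, $\int G_n\le2$ whenever the $n$-th term of (B) is at most $1/4$. So (B) is equivalent to $\sum\int(G_n-1)^2<\infty$. Finally, $\int(G_n-1)^2$ is comparable to $\|T_n\|_2^2+y_n(t)$, with constants depending on $t$ and $K$. \qed

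\section{Proof of Theorem \ref{BV}}

The first lemma does not involve $K$ and will be used to choose it.

\begin{lemma}\label{track}
There is $C_0=C_0(V)$ with the following property. If $u$ is a measurable solution of \eqref{coh}, then for suitable constants $t_n'$, almost everywhere
$$\limsup_n|u-u_n-t_n'|\le C_0,\qquad\limsup_n|W_n-\omega_n|\le C_0 .$$
\end{lemma}

\pf{Lemma \ref{track}} Let $\theta_0$ be a point of approximate continuity of $u$. Let $I_n$ be the arc of length $12/q_n$ centred at $\theta_0$, and put $t_n'=u(\theta_0)-u_n(\theta_0)$. By Lemma \ref{reg}(b), we have $|u-u_n-t_n'|\le C$ on $I_n$ outside a set of measure $o(1/q_n)$.

Every cell of level $n$ is mapped into $I_n$ by some $R^j$ with $j<q_n$. By \eqref{coh} and Lemma \ref{reg}(a), this map changes $u-u_n$ by at most $C$. So for large $n$ we have $|u-u_n-t_n'|\le C$ on more than three quarters of \emph{every} cell of level $n$. At each point of approximate continuity of $u$ this gives the first bound.

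Subtracting consecutive levels and using Lemma \ref{reg}(c), we obtain
$$\limsup_n|W_n+t'_{n+1}-t'_n|\le C\quad\text{almost everywhere}.$$
For large $n$ the bound $C+1$ therefore holds on a set of measure greater than $1/2$. It then holds with the median $\omega_n$ in place of $W_n$. The second bound follows. \qed

\medskip
By \eqref{W}, the oscillation of $W_n$ on a cell of level $n+1$ is at most $16V$. We now fix
$$K=C_0+16V+1.$$
Let $A_n$ be the union of the cells of level $n+1$ that meet $\{Y_n\ne0\}$. Let $A_n^+\subset A_n$ be the union of those that meet $\{Y_n>0\}$. Then
\begin{equation}\label{An}
A_n\subset\{|W_n-\omega_n|>C_0+1\},\qquad A_n^+\subset\{W_n>\omega_n+1\}.
\end{equation}

We use two standard facts from martingale theory (see \cite[Chapter VII]{N}).
\begin{itemize}
\item L\'evy's lemma: if $A_n\in\F_{n+1}$, then almost surely $A_n$ occurs infinitely often if and only if $\sum\mathbb P(A_n\mid\F_n)=\infty$.
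\item For a martingale with bounded increments, three events coincide almost surely: it is bounded, it converges, and the sum $\langle M\rangle$ of its conditional variances is finite.
\end{itemize}

\medskip\noindent\textbf{Necessity in (a).} Let $u$ be a measurable solution. By Lemma \ref{track} and \eqref{An}, almost every point lies in only finitely many $A_n$. A cell of level $n$ covers between four and eight periods of $W_n$, so $\mathbb P(A_n\mid\F_n)\ge\pi_n/2$. L\'evy's lemma gives $\sum\pi_n<\infty$.

At almost every point, $Y_n=0$ for all large $n$. By Lemma \ref{track}, \eqref{dec} and \eqref{M}, the sequence $M_N+t_N+t_N'$ is bounded almost everywhere. Hence $M_N(\theta)-M_N(\theta')$ is an almost everywhere bounded martingale on $S^1\times S^1$ with bounded increments. The sum of its conditional variances is $\langle M\rangle(\theta)+\langle M\rangle(\theta')$. So $\langle M\rangle<\infty$ almost everywhere, and $M_N$ converges almost everywhere.

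By Lemma \ref{JN}, $v\in L^2$. Lemmas \ref{Four} and \ref{med} now give (A) and (B$_0$).

\medskip\noindent\textbf{Sufficiency in (a).} Assume (A) and (B$_0$). By Lemmas \ref{med} and \ref{Four}, we have $\sum\pi_n<\infty$ and $v\in L^2$. Define
\begin{equation}\label{sol}
u=u_{n_0}+v+\sum_{n\ge n_0}Y_n ,
\end{equation}
where the sum has finitely many nonzero terms at almost every point. By \eqref{dec},
$$v_N\circ R-v_N=\psi_N-\psi_{n_0}-\sum_{n_0\le n<N}(Y_n\circ R-Y_n).$$
The last series converges uniformly by \eqref{Y}. Passing to the limit in the sense of distributions shows that $u$ solves \eqref{coh}.

\medskip\noindent\textbf{Necessity in (b).} Let $\nu$ be the $\psi$-conformal measure and $Q$ a cell of level $n$. Lemma \ref{conf}(a) at level $n+1$ and Lemma \ref{reg}(b),(c) give
$$\frac{\nu(A_n^+\cap Q)}{\nu(Q)}\asymp\frac{\int_{A_n^+\cap Q}e^{W_n}}{\int_Qe^{W_n}} .$$
We have $1/2\le\int e^{W_n-\omega_n}\le e^K+y_n(K)$. By periodicity and \eqref{An},
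\begin{equation}\label{cond}
\frac{c\,y_n(K)}{e^K+y_n(K)}\le\nu(A_n^+\mid\F_n)\le C\,y_n(1).
\end{equation}
Suppose that a solution with $e^u\in L^1(\ell)$ exists. Then (A) and (B$_0$) hold by part (a), and $\nu$ is a multiple of $e^u\ell$. So $\nu$-almost every point lies in only finitely many $A_n^+$. L\'evy's lemma for $\nu$ and \eqref{cond} give $\sum y_n(K)<\infty$. By Lemma \ref{med}, (B) holds.

\medskip\noindent\textbf{Sufficiency in (b).} Assume (A) and (B), and let $u$ be the solution \eqref{sol}. Since $v\in L^2$, Lemma \ref{JN} shows that $\int e^{M_N}$ is bounded. By Lemma \ref{med} and \eqref{cond}, there is $n_1$ with $\sum_{n\ge n_1}\nu(A_n^+)\le1/2$.

Let $H_N$ be the complement of $\bigcup_{n_1\le n<N}A_n^+$. It is a union of cells of level $N$, and $\nu(H_N)\ge1/2$. On $H_N$ we have $Y_n\le0$ for $n_1\le n<N$. By \eqref{dec} and \eqref{M}, it follows that $u_N-t_N\le M_N+C'$ on $H_N$, with $C'$ independent of $N$. Lemma \ref{conf}(a) gives
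$$\frac12\le\nu(H_N)\le C\,\frac{\int_{H_N}e^{u_N-t_N}}{\int e^{u_N-t_N}}\le Ce^{C'}\frac{\int e^{M_N}}{\int e^{u_N-t_N}} .$$
Thus $\int e^{u_N-t_N}$ is bounded. By \eqref{dec} and \eqref{M}, we have $\liminf(u_N-t_N)\ge u-C$ almost everywhere. Fatou's lemma gives $e^u\in L^1(\ell)$.

\medskip\noindent\textbf{Part (c).} For bounded type, the functions $W_n$ are uniformly bounded by \eqref{W}. Then (B$_0$) and (B) are both equivalent to $\sum\|W_n\|_2^2<\infty$. So if $u$ is a measurable solution, $p\psi$ satisfies (A) and (B) for every real $p$. Solutions are unique up to a constant, and part (b) gives $e^{pu}\in L^1(\ell)$. \qed

\section{On the nonlinear part of the cocycle}

The next lemma removes the contribution of $D^2f$. Estimates of this kind are proved in \cite{CS} for bounded combinatorics and in \cite{BT} for typical combinatorics. We need one with no assumption on the positions of the breaks.

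\begin{lemma}\label{DKimp}
Let $\nu$ be $\psi$-conformal, and let $w\in L^1(\nu)$ satisfy $\int w\,d\nu=0$. Let $\Phi$ be the continuous function with $d\Phi=w\,d\nu$ and $\int\Phi\,d\ell=0$. Then $\|S_{q_n}\Phi\|_\infty\to0$.

If $w$ is piecewise $\alpha$-H\"older for the distance defined by $\nu$, then $\|S_{q_n}\Phi\|_\infty\le Ce^{-c\sqrt n}$, where $C$ and $c$ may depend on $w$.
\end{lemma}

\pf{Lemma \ref{DKimp}} The first assertion follows from the second by approximation in $L^1(\nu)$ and the Denjoy--Koksma inequality. So let $w$ be piecewise H\"older.

The operator $LF=e^\psi\,F\circ R$ is a positive isometry of $L^1(\nu)$. Put
$$P_n=\frac1{q_n}\sum_{j<q_n}L^j,\qquad \varepsilon_n=\|P_nw\|_{L^1(\nu)}.$$
Fix $n_0\le l<n$ and put $F=P_lw$. Then
\begin{equation}\label{bdry}
\|P_nF-P_nw\|_{L^1(\nu)}\le Cq_l/q_n .
\end{equation}

Given $\theta$, let $I$ be the arc of length $4/q_n$ centred at $\theta$, and put $I_i=R^iI$. Any $q_n$ consecutive arcs $I_i$ cover the circle with multiplicity at most $9$. By Lemma \ref{reg}, for $j\le q_n$ the function $e^{S_j\psi}$ varies by a bounded factor on each $I_i$. Hence, for $j<q_l$,
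$$\nu(I_i)\osc_{I_i}L^jw\le C\nu(I_{i+j})\Big(\osc_{I_{i+j}}w+\sum_{t<j}\osc_{I_{i+t}}\psi\Big).$$
We sum this over $i<q_n$. By Lemma \ref{conf}(b), each arc has mass at most $C\lambda^n$. So the terms containing $w$ contribute at most $C\lambda^{\alpha n}$. By the same lemma, the remaining terms contribute at most
$$C\sum_{i<2q_n}\osc_{I_i}\psi\sum_{t=1}^{q_l}\nu(I_{i+t})\le C\lambda^{n-l}.$$
Averaging over $j$ gives
$$\sum_{i<q_n}\nu(I_i)\osc_{I_i}F\le C\lambda^{\alpha(n-l)}.$$

By Lemma \ref{conf}(a), we have $e^{S_i\psi(\theta)}\ge cZ_n(\theta)\nu(I_i)$ for $i<q_n$. The positive and negative parts $F^\pm$ of $F$ both have $\nu$-integral $\varepsilon_l/2$. Therefore
$$P_nF^\pm(\theta)\ge c\,\frac{Z_n(\theta)}{q_n}\sum_{i<q_n}\nu(I_i)F^\pm(R^i\theta)\ge c\,\frac{Z_n(\theta)}{q_n}\Big(\frac{\varepsilon_l}2-C\lambda^{\alpha(n-l)}\Big).$$
Now $\int Z_n\,d\nu=q_n$, and
$$\|P_nF\|_{L^1(\nu)}=\varepsilon_l-2\int\min(P_nF^+,P_nF^-)\,d\nu.$$
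Together with \eqref{bdry}, this gives
$$\varepsilon_n\le(1-c)\varepsilon_l+C\lambda_1^{n-l}$$
for some $\lambda_1<1$. Iterating in steps of length $\lfloor\sqrt n\rfloor$, we obtain $\varepsilon_n\le Ce^{-c\sqrt n}$.

Finally, take $l=\lfloor n/2\rfloor$ and $\tilde\Phi=S_{q_l}\Phi/q_l$. Then $d\tilde\Phi=P_lw\,d\nu$, so $|S_{q_n}\tilde\Phi|\le\varepsilon_l$ by the Denjoy--Koksma inequality. For $j<q_l$, Lemma \ref{conf}(b) gives
$$|S_{q_n}\Phi\circ R^j-S_{q_n}\Phi|=|S_j\Phi\circ R^{q_n}-S_j\Phi|\le C\|w\|_\infty\lambda^{n-l}.$$
Hence $|S_{q_n}\Phi|\le\varepsilon_l+C\lambda^{n-l}$. \qed

\begin{corollary}\label{PL}
Let $f$ be as in Theorem \ref{main}, with $\sigma_f=1$, and put
$$\psi^0(\theta)=\sum_{i=1}^d\{\theta-\beta_i\}\log\sigma_i .$$
Then $\psi_f-\psi^0=G\circ R-G$ for a continuous function $G$.
\end{corollary}

\pf{Corollary \ref{PL}} The step function $\psi^0$ has zero mean and the same jumps as $\psi_f$. So $\Phi=\psi_f-\psi^0$ is continuous with zero mean, and $d\Phi=w\,d\nu_f$ with $w=(D^2f/Df)\circ\varphi_f^{-1}$. In the PL case $\Phi=0$.

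In the other case, write an arbitrary $j\geq1$ as $\sum j_nq_n$ with $0\le j_n\le a_{n+1}$. Lemma \ref{DKimp} gives
$$\sup_j\|S_j\Phi\|_\infty\le C\sum_na_{n+1}e^{-c\sqrt n}<\infty.$$
The Gottschalk--Hedlund theorem now provides $G$. \qed

\section{Proofs of Theorems \ref{main} and \ref{pairs}}

\pf{Theorem \ref{main}} By Theorem \ref{old1}, or by Theorem \ref{pairs}(b) with $g=R$, we may assume that $\sigma_f=1$. By Section 2 and Corollary \ref{PL}, $\mu_f$ is absolutely continuous if and only if \eqref{coh} with $\psi=\psi^0$ has a solution with $e^u\in L^1(\ell)$. We have
$$\hat\psi^0(k)=-\frac{\Lambda(k)}{2\pi ik},\qquad B(\{x\})=\sum_{m\ne0}\frac{e(mx)}{2\pi^2m^2}.$$
Comparing Fourier coefficients with \eqref{W}, we find $W_n(\theta)=V_n(q_n\theta)$. So (A) and (B) are exactly \eqref{I} and \eqref{II}, and Theorem \ref{BV}(b) applies.

The series \eqref{I} taken over all $k\ge1$ converges if and only if \eqref{coh} has a solution in $L^2$. For bounded type, Theorem \ref{BV}(c) shows that this is equivalent to the existence of a solution with $e^u\in L^1(\ell)$. \qed

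\pf{Theorem \ref{pairs}} (a) Denote by $u_n^f$ and $u_n^g$ the functions $u_n$ associated with $\psi_f$ and $\psi_g$. They depend linearly on the cocycle. Apply Lemma \ref{conf}(a) at $\theta=\varphi_f(x)$ to $\psi_f$, $\psi_g$ and $(\psi_f+\psi_g)/2$. The quotient in \eqref{test} is then comparable to
$$\frac{\big(\int e^{(u_n^f+u_n^g)/2}\big)^2}{\int e^{u_n^f}\int e^{u_n^g}}\asymp\Big(\sum_Q\sqrt{\nu_f(Q)\nu_g(Q)}\Big)^2,$$
where $Q$ runs over the cells of level $n$. The last sum decreases to the Hellinger integral of $\nu_f$ and $\nu_g$. This integral is positive exactly when the two measures are not mutually singular. The explicit form of the test follows from Corollary \ref{PL}, taking $\varphi_f(x)=0$.

\medskip
(b) Put $\nu=\nu_f$ and $\eta=\psi_g-\psi_f$. If $h$ is absolutely continuous, then $\nu_g=e^u\nu$, and $\eta=u\circ R-u$ holds $\nu$-almost everywhere. The measure $d\eta$ is a finite sum of atoms plus $w\,d\nu$, with $w\in L^1(\nu)$.

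Each function $\{\theta-\gamma-j\rho\}-\{\theta-\gamma\}$ is a coboundary. Subtracting a linear combination of these, we may assume that the atoms of $d\eta$ are the masses $-s_i$ at the points $\gamma_i$. Then $\int w\,d\nu=s$, where $s=\sum s_i$.

The maps $R^{q_n}$ tend to the identity and change $\nu$ by a bounded factor. By Lusin's theorem, $S_{q_n}\eta\to0$ in $\nu$-measure. Let $\Phi$ be the function of Lemma \ref{DKimp} associated with $w-s$, and put $\eta_1=\eta-\Phi$. Then also $S_{q_n}\eta_1\to0$ in $\nu$-measure.

Suppose that $s\ne0$. On a cell $Q$ of level $n$, the function $S_{q_n}\eta_1$ has at most $17J$ jumps. Between them its derivative with respect to $\nu$ is $sZ_n$, where $Z_n$ is associated with $\psi_f$, and $Z_n\asymp1/\nu(Q)$. Hence
$$\nu\{|S_{q_n}\eta_1|<\varepsilon\}\le CJ\varepsilon/|s|$$
for all $n$ and $\varepsilon$. This is a contradiction. So $s=0$, and $\eta_1(\theta)=\sum s_i\{\theta-\gamma_i\}$.

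The Birkhoff sum of length $q_n$ of $\{\theta-\gamma_i\}-\{\theta-\gamma_1\}$ is congruent to $q_n(\gamma_1-\gamma_i)$ modulo $1$. Its modulus is at most $4$ by the Denjoy--Koksma inequality. So every value of $S_{q_n}\eta_1$ has the form
$$\sum_is_i\big(\{q_n(\gamma_1-\gamma_i)\}+n_i\big),\qquad |n_i|\le4,$$
and \eqref{nec} follows.

If $s=0$, then $J\ge2$. For each $n$, the set of $(\gamma_1,\dots,\gamma_J)$ on which the distance in \eqref{nec} is less than $\varepsilon$ has measure at most $2\cdot9^J\varepsilon/|s_2|$. By Fatou's lemma, \eqref{nec} holds only on a null set.

\medskip
(c) Keep the notation $\nu$, $\eta$. We have seen that absolute continuity makes $\eta$ a coboundary. Conversely, let $\eta=u\circ R-u$ hold $\nu$-almost everywhere, and let $u_n$ be associated with $\eta$. Here the constants may also depend on $\sup a_n$.

Repeat the first step of the proof of Lemma \ref{track}, with $\theta_0$ a point of approximate continuity of $u$ with respect to $\nu$. The map $R^j$ that takes a cell $Q$ into $I_n$ has bounded distortion for $\nu$, and $\nu(R^jQ)\asymp\nu(I_n)$ by Lemma \ref{conf}(a). We obtain a constant $C_1$, constants $t_n'$ and numbers $\varepsilon_n\to0$ such that on every cell of level $n$
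$$\nu\big(|u-U_n|>C_1\mid\F_n\big)\le\varepsilon_n .$$
Here $U_n$ is the step function equal on each cell to the value of $u_n+t_n'$ at its centre.

Since $\rho$ is of bounded type, $u_{n+1}-u_n$ is bounded. For large $n$ there is a point where both $|u-U_n|$ and $|u-U_{n+1}|$ are at most $C_1$. Hence $t'_{n+1}-t'_n$ is bounded, and $|U_{n+1}-U_n|\le C$.

Let $n$ be large, and let $\tau$ be the first $N>n$ with $|U_N-U_n|>2C_1$. On at least half of each stopping cell, in $\nu$-measure, we have $|u-U_n|>C_1$. Thus $\nu(\tau<\infty\mid\F_n)\le2\varepsilon_n$. The iteration in Lemma \ref{JN} shows that $\sup_N|U_N|$ has all exponential moments with respect to $\nu$.

By approximate continuity, $\limsup|u-U_N|\le C_1$ holds $\nu$-almost everywhere. So $e^{p|u|}\in L^1(\nu)$ for all $p$. Normalize $u$ by $\int e^ud\nu=1$. Then $e^u\nu$ is $\psi_g$-conformal, so it equals $\nu_g$. Hence $h$ is absolutely continuous and $Dh=e^u\circ\varphi_f$. \qed

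\section{Two examples}

By Section 2, the break data below are realized by PL homeomorphisms.

\begin{example}\label{ex1}
Let $\rho$ be of bounded type. Place breaks with $\log\sigma_i=t,-t,-t,t$ at $0,\beta,\gamma,\beta+\gamma$, where $t\neq0$. Cocycles of this shape are studied in \cite{CM}. By Theorem \ref{main}, $\mu_f$ is absolutely continuous exactly when
$$F(\beta,\gamma)=\sum_{k\ge1}\frac{\|k\beta\|^2\|k\gamma\|^2}{k^2\|k\rho\|^2}<\infty .$$
If one variable lies in $\Z\rho$, then $F$ is finite and continuous in the other. Start in $(\Z\rho)^2$ and move the two coordinates alternately inside $\Z\rho$, by steps so small that $F$ stays bounded. Enumerate the relations $\beta=j\rho$, $\gamma=j\rho$ and $\beta\pm\gamma=j\rho$ modulo $1$. Break each of them at some step, and make the later steps too small to restore it in the limit. By Fatou's lemma, $F$ is finite at the limit point. So $\mu_f$ is absolutely continuous, although the four breaks lie on distinct orbits.
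\end{example}

\begin{example}\label{ex2}
Let $\rho$ be of unbounded type. Choose $n_1<n_2<\dots$ such that the $\delta_{n_l}$ have a common sign $\epsilon$ and $d_l:=a_{n_l+1}\ge2^l$. Put
$$N_l=\lfloor\log d_l\rfloor,\qquad\beta=\sum_lN_l\delta_{n_l}.$$
For $t\ne0$, place breaks with $\log\sigma_i=-\epsilon t,\,2\epsilon t,\,-\epsilon t$ at $-\beta,0,\beta$. We claim that \emph{$\mu_f$ is absolutely continuous if and only if $t<1$.}

Here $|\Lambda(k)|=4|t|\sin^2\pi k\beta$. The function
$$H(\beta)=\Big(\sum_{k\ge1}\frac{\sin^4\pi k\beta}{k^2\|k\rho\|^2}\Big)^{1/4}$$
is countably subadditive. Apply Parseval's identity to the indicator of the union of the disjoint arcs $R^j[0,|\delta_n|)$, $j<q_n$. This gives $H(\delta_n)^4\le Cq_n|\delta_n|\le C/a_{n+1}$. Hence $H(\beta)\le C\sum N_ld_l^{-1/4}<\infty$, and \eqref{I} holds for every $t$.

Up to an additive constant, $V_n$ is the tent function
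$$\frac{\epsilon t}{q_n\delta_n}\max(0,x_n-\|x\|),\qquad x_n=\|q_n\beta\|.$$
Use $\|q_n\delta_{n'}\|\le q_{n'}|\delta_n|$ for $n'<n$, and $\|q_n\delta_{n'}\|\le q_n|\delta_{n'}|$ for $n'>n$. It follows that for large $n$ the ratio $x_n/(q_n|\delta_n|)$ equals $N_l$ if $n=n_l$, and $0$ otherwise, with an error
$$O\Big(\sum_lN_ld_l^{-1}2^{-|n-n_l|/2}\Big).$$
These errors are summable in $n$. So only the levels $n_l$ matter in \eqref{II}. At such a level the tent has height $tN_l+o(1)$ and width comparable to $N_l/d_l$. The integral $\int(G_{n_l}-1)^2$ of Lemma \ref{med} is then comparable to $d_l^{\,t-1}$ if $t>0$, and to $N_l/d_l$ if $t<0$. This proves the claim.

In this example \eqref{coh} has a solution in $L^2$ for every $t$. So for unbounded type, no condition of square integrability can decide absolute continuity.
\end{example}

\end{document}
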